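# The pseudo-incompressible approximation with acoustic waves, variable stratification and rigid walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We justify the pseudo-incompressible model for inviscid stratified gas flow on the advective time scale. The acoustic and internal-wave time scales are $\varepsilon\ll\delta\ll1$. We allow acoustic and internal waves of order one, a height-dependent sound speed and buoyancy frequency, and rigid walls. For balanced data the error is $O(\varepsilon^2/\delta^3)$, and this is sharp. This improves both main theorems of Bresch, Klein and Liu. For the Euler equations with constant gravity, it establishes the range of validity predicted by Klein et al.

## 1. Introduction

Write $u=(v,w)$ for the horizontal and vertical velocity, and $D=\partial_t+u\cdot\nabla$.

### Previous results

Durran's pseudo-incompressible model [10] removes sound and keeps internal waves. Using formal asymptotics and linear mode analysis, Klein et al. [14] predicted its validity in a deep atmosphere when the potential temperature varies by $O(\varepsilon^\mu)$ with $\mu>2/3$. Here $\varepsilon$ is the Mach number.

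The best nonlinear three-scale result I know is due to Bresch, Klein and Liu [5]. They avoid walls and a variable-coefficient fast operator by studying a modified system on $\mathbb T^3$. With $0<\nu<\frac12$, $\mu=1-2\nu$ and $\delta=\varepsilon^\nu$, it reads

$$
\begin{gathered}
D\varpi+(\gamma-1)\varpi\operatorname{div}u=0,\qquad \vartheta Du+\varepsilon^{-1}\nabla q+\delta^{-1}he_3=0,\qquad Dh=\big((\mathcal B\delta)^{-1}+\tilde Gh\big)w,\\
\varpi=\varpi_0-\varepsilon\int_0^z(\mathcal CG+\varepsilon^\mu H_0)+\varepsilon q,\qquad \vartheta=\mathcal C+\varepsilon^\mu\tilde G(H_0+\delta h).
\end{gathered}\tag{BKL}
$$

The constants $\varpi_0,\mathcal B,\mathcal C$ are positive, and $G,\tilde G,H_0$ are smooth odd functions of $z$. The unknowns $q,v$ are even in $z$, and $w,h$ are odd. Their soundproof system, which we call (S), replaces the first equation by $\operatorname{div}u=0$, $\vartheta$ by $\mathcal C$, and $q/\varepsilon$ by a Lagrange multiplier.

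They assume that $(\varepsilon^{\mu'}\partial_t)^k(q,u,h)$ is initially bounded in $H^{3-k}$ for $k\le3$, for some $0<\mu'\le\mu$. Their Theorem 2 bounds the $L^2$ distance to (S) by initial errors plus $\varepsilon^{\mu-\min(\nu,\mu')}$. Their Theorem 3 compares finite Fourier truncations of the non-acoustic parts, up to a truncation error.

In both theorems the hypothesis forces $\operatorname{div}u$ and $\nabla q$ to be initially $O(\varepsilon^{1-\mu}+\varepsilon^{1-\nu})$, so the acoustic waves vanish in the limit. For $\nu>1/3$ it also forces $w\to0$.

Other related results do not cover this problem.

- The general three-scale theories [7, 9] require constant-coefficient singular operators and have no boundary.
- The anelastic limits [11, 17] and the hydrostatic limit [15] start from viscous equations and have no fast internal waves.
- For incompressible flow between walls, the advective existence time in [8, 12] requires an essentially constant buoyancy frequency.

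### What is new

1. We prove uniform existence with order-one acoustic and internal waves, variable coefficients and walls (Theorem 1). For (BKL) this covers all bounded symmetric $H^3$ data and all $\nu<1/2$.
2. For balanced data we prove the sharp error $\varepsilon^2/\delta^3$ against the pseudo-incompressible model (Theorem 2). For (BKL) this is $\varepsilon^{2-3\nu}$. With order-one internal waves, [5] gives $\varepsilon^{1-3\nu}$ against (S). The change of model is necessary: in general (S) cannot do better, and it fails for $\nu\ge1/3$.
3. With order-one acoustic waves we prove an explicit rate without truncation (Theorem 3).
4. The results apply to the unmodified Euler equations. In a deep atmosphere the approximation holds for $2/3<\mu<2$ and fails at $\mu=2/3$.

The main tool is a first-order operator that commutes with the variable-coefficient linear dynamics (Lemma 7). It is related to the pseudomomentum of wave–mean-flow theory [2]. We also use three known ideas: scaled time derivatives together with $\operatorname{curl}(\vartheta u)$ [16, 1], differentiation along isentropes (compare [12]), and integration by parts in time [20, 6].

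## 2. Setting and results

Let $\Omega=\mathbb T^2\times(0,\ell)$, with coordinates $(x,z)$ and walls $\Gamma=\partial\Omega$. Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, and put

$$\eta=\varepsilon/\delta,\qquad \lambda=\varepsilon^2/\delta^3 .$$

Fix $M\ge1$ and $\gamma>1$. The background consists of smooth functions $\bar\varpi(z)$, $\Theta(z,s)$ and $\mathcal N(z,s)$, for $|s|\le1$. They may depend on $\varepsilon$ and $\delta$. We assume that they are at least $1/M$, have $C^6$ norms at most $M$, and satisfy

$$|\nabla_{z,s}\Theta(z,0)|\le M\delta\quad\text{for }z=0,\ell. \tag{W}$$

Set

$$a=\frac1{(\gamma-1)\bar\varpi},\quad P=\Big(\frac{\bar\varpi}{\bar\varpi(0)}\Big)^{\frac1{\gamma-1}},\quad b=\Theta(z,0),\quad n=\mathcal N(z,0),\quad \operatorname{div}_Pu=P^{-1}\operatorname{div}(Pu).$$

The unknown is $U=(q,u,\zeta)$, where $\delta\zeta$ is the vertical displacement. Functions of $(z,s)$ are evaluated at $s=\delta\zeta$, and $\vartheta=\Theta(z,\delta\zeta)$. Both systems we study contain

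$$\vartheta Du+\nabla p+\delta^{-1}\mathcal N\zeta e_3=0,\qquad D\zeta=\delta^{-1}w,\qquad w|_\Gamma=0. \tag{1}$$

The **compressible system (C)** consists of (1), $p=q/\varepsilon$, and

$$aDq+\varepsilon^{-1}\operatorname{div}_Pu+(\gamma-1)aq\operatorname{div}u=0. \tag{2}$$

Equation (2) is $D\varpi+(\gamma-1)\varpi\operatorname{div}u=0$ for $\varpi=\bar\varpi+\varepsilon q$.

The **pseudo-incompressible system (PI)** consists of (1) and $\operatorname{div}_Pu=0$. Here we normalize $\int Pap=0$ and set $q=0$.

Solutions belong to $\bigcap_{k\le3}C^k_tH^{3-k}$. Their data are assumed to satisfy

$$\|U^{\rm in}\|_{H^3}\le M,\qquad w^{\rm in}=\zeta^{\rm in}=0\text{ on }\Gamma,\qquad \|\partial_zv^{\rm in}\|_{H^{3/2}(\Gamma)}\le M\delta. \tag{D}$$

By (1), $\zeta$ then vanishes on $\Gamma$ for all time. No smallness is imposed on $\operatorname{div}u^{\rm in}$ or $\nabla q^{\rm in}$. Define

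$$\|f\|_{X^k}=\|(f,\nabla_xf,\delta\partial_zf)\|_{H^k},\qquad \|U\|_*=\|U\|_{X^2}+\|(q,w)\|_{H^3}.$$

The $X^2$ norm controls the Lipschitz norm uniformly in $\delta$ (Lemma 6). The positive constants $C,c,c_0,T$ depend only on $M,\gamma,\ell$. **Throughout, $\delta+\eta\le c_0$ with $c_0$ sufficiently small.**

**Theorem 1 (uniform bounds).** There is $T>0$ such that every solution of (C) or (PI) on $[0,T']\subset[0,T]$, with data satisfying (D), obeys $\sup_t\|U\|_*\le C$. For (PI), every such datum with $\operatorname{div}_Pu^{\rm in}=0$ has a solution on $[0,T]$.

In the next two theorems, $U$ solves (C) and $(u^s,\zeta^s,p^s)$ solves (PI) on $[0,T]$, both with data satisfying (D).

**Theorem 2 (sharp error).**

(a) The error $\mathcal D(t)=\|(q-\varepsilon p^s,u-u^s,\zeta-\zeta^s)(t)\|$ satisfies
$$\sup_{[0,T]}\mathcal D\le C\big(\mathcal D(0)+\lambda\big).$$

(b) For every background there is a solution of (PI) such that every $U$ satisfies
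$$\sup_{[0,T]}\big(\|(u-u^s,\zeta-\zeta^s)\|+\eta\|q-\varepsilon p^s\|\big)\ge c\min(1,\lambda).$$

Let $Q$ be the orthogonal projection of $L^2(Pb\,dx\,dz)$ onto the fields $b^{-1}\nabla\varphi$. Then $\Pi=I-Q$ projects onto the fields with $\operatorname{div}_Pu=0$ and $w|_\Gamma=0$.

**Theorem 3 (order-one acoustic waves).** With $\sigma=\|\nabla_{z,s}\Theta\|_{C^3}$,
$$\sup_{[0,T]}\|(\Pi u-u^s,\zeta-\zeta^s)\|\le C\big(\|(\Pi u-u^s,\zeta-\zeta^s)(0)\|+\eta+\lambda+\sigma\big).$$
Moreover, $\|\int_0^tQu\,dt'\|_{H^2}\le C\varepsilon$.

The initial term can always be removed, because $(\Pi u^{\rm in},\zeta^{\rm in})$ satisfies (D) with a larger constant. Indeed, if $Qu^{\rm in}=b^{-1}\nabla\varphi$, then on $\Gamma$ we have $\partial_z\varphi=0$ and $\partial_z(b^{-1}\nabla_x\varphi)=-b'b^{-2}\nabla_x\varphi$. This is $O(\delta)$ by (W).

**Corollary 4 (the system of [5]).** Let $0<\nu<\frac12$. Take any symmetric data for (BKL) that are bounded in $H^3(\mathbb T^3)$. For small $\varepsilon$, the solution exists on an interval $[0,T]$ independent of $\varepsilon$. Let $\mathbb P$ be the Leray projection.

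(a) Theorem 2 holds with $h$ in place of $\zeta$ and with $\lambda=\varepsilon^{2-3\nu}$.

(b) The solution of (PI) with data $(\Pi u^{\rm in},h^{\rm in})$ satisfies $\sup_t\|(\mathbb Pu-u^s,h-h^s)\|\le C\varepsilon^{1-2\nu}$.

(c) The solution of (S) with data $(\mathbb Pu^{\rm in},h^{\rm in})$ satisfies $\sup_t\|(\mathbb Pu-u^S,h-h^S)\|\le C\varepsilon^{1-3\nu}$.

(d) Suppose $\int_0^{1/2}\tilde GH_0\ne0$. Then (S) has a solution with bounded data such that every solution of (BKL) as above satisfies $\sup_t\|(u-u^S,h-h^S)\|\ge c\min(1,\varepsilon^{1-3\nu})$. Here the constants also depend on this integral.

Finally, consider the Euler equations in $\Omega$ with constant gravity:

$$D\rho+\rho\operatorname{div}u=0,\qquad \rho Du+\varepsilon^{-2}\nabla\mathsf p+\varepsilon^{j-2}\rho e_3=0,\qquad D\mathsf p+\gamma\mathsf p\operatorname{div}u=0,\qquad w|_\Gamma=0.$$

The case $j=0$ is the deep atmosphere of [14]. The case $j=1$ is the unmodified system from which [5] starts. Put $\vartheta=\rho\mathsf p^{-1/\gamma}$ and $\varpi=\frac\gamma{\gamma-1}\mathsf p^{1-1/\gamma}$. Take a hydrostatic state
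$$\bar\vartheta=1-\varepsilon^\mu\Sigma(z),\qquad \bar\varpi'=-\varepsilon^j\bar\vartheta,$$
where $\Sigma$ is smooth on $\mathbb R$, $\Sigma'>0$, and $\bar\varpi$ is bounded above and away from zero. Set $\delta=\varepsilon^{(2-j-\mu)/2}$. Define $q$ and $\zeta$ by $\varpi=\bar\varpi+\varepsilon q$ and $\vartheta=\bar\vartheta(z-\delta\zeta)$.

**Corollary 5 (Euler equations).** Let $(2-j)/3\le\mu<2-j$. Assume (D) and the usual compatibility conditions $\partial_t^kw|_{t=0}=0$ on $\Gamma$ for $k\le2$. For small $\varepsilon$ the solution exists on $[0,T]$. Theorems 1–3 hold, with (PI) equal to Durran's model and
$$\lambda=\varepsilon^{3(j+\mu)/2-1},\qquad \eta=\varepsilon^{(j+\mu)/2},\qquad \sigma\le C\varepsilon^\mu.$$
In particular, for $j=0$ the approximation is valid for $2/3<\mu<2$ and fails at $\mu=2/3$.

I do not treat the Euler equations with $\mu<(2-j)/3$, where (W) fails. I also do not claim that the rate in Theorem 3 is optimal.

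## 3. Preliminaries

Write $\mathcal N=n+s\mathcal N_1$ and $\Theta=b(1+s\theta)$, and set

$$\partial^*f=P^{-1}\partial_z(Pf),\qquad \tilde u=\vartheta u/b=u+\delta\theta\zeta u.$$

**Symmetric form.** Let $\alpha=1/((\gamma-1)(\bar\varpi+\varepsilon q))$ and $A=\operatorname{diag}(\alpha,\vartheta I_3,n)$. System (C) is

$$ADU+LU=f(U), \tag{3}$$

where

$$LU=\big(\varepsilon^{-1}\operatorname{div}_Pu,\ \varepsilon^{-1}\nabla q+\delta^{-1}n\zeta e_3,\ -\delta^{-1}nw\big),\qquad f(U)=\big(\alpha\bar\varpi'\bar\varpi^{-1}qw,\ -\mathcal N_1\zeta^2e_3,\ 0\big).$$

The operator $L$ is skew-symmetric in $L^2(P\,dx\,dz)$ on fields with $w|_\Gamma=0$.

All energy estimates use $\frac d{dt}\int g=\int(Dg+g\operatorname{div}u)$. At top order they are justified by Friedrichs' lemma. For (3), one uses the equality of weak and strong $L^2$ solutions of symmetric systems with a maximal nonnegative boundary condition and a boundary matrix of constant rank [18].

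**Elliptic estimates.** If $w|_\Gamma=0$ and $1\le k\le3$, the div–curl estimate [4] gives

$$\|u\|_{H^k}\le C\big(\|\operatorname{div}_Pu\|_{H^{k-1}}+\|\operatorname{curl}(bu)\|_{H^{k-1}}+\|u\|\big). \tag{4}$$

By Neumann regularity, $\Pi$ and $Q$ are bounded on $H^k$ for $0\le k\le3$. They commute with $\nabla_x$, so they are bounded on $X^2$.

For a scalar $g$, let $\bar g=\int Pag/\int Pa$. Define $Jg=b^{-1}\nabla\varphi$ by

$$\operatorname{div}_PJg=-a(g-\bar g),\qquad \partial_z\varphi|_\Gamma=0.$$

Then $J:H^k\to H^{k+1}$ is bounded for $0\le k\le2$, and $J1=0$. If $w|_\Gamma=0$, then $Qu=-J(a^{-1}\operatorname{div}_Pu)$.

**Lemma 6.** Uniformly for $\delta\le1$,

$$\|f\|_{L^\infty}+\|f\|_{H^{3/2}(\Gamma)}\le C\|(f,\nabla_xf)\|_{H^1},$$
$$\|fg\|\le C\|f\|_{H^1}\|g\|_{X^0},\qquad \|fg\|_{X^0}\le C\|f\|_{X^1}\|g\|_{X^0}.$$

Composition with a smooth function preserves bounded sets of $X^1$ and of $X^2$.

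*Proof.* The trace theorem gives $H^1(\Omega)\subset L^\infty_zH^{1/2}_x\subset L^\infty_zL^4_x$. Together with $W^{1,4}(\mathbb T^2)\subset L^\infty$, this proves the first inequality. Together with $X^0\subset L^2_zL^4_x$, it proves the second.

Let $Z\in\{\partial_1,\partial_2,\delta\partial_z\}$. The third inequality follows from $Z(fg)=fZg+gZf$. Composition in $X^1$ follows from $Z\nabla F(g)=F'Z\nabla g+F''Zg\nabla g$. For $X^2$, note that $\nabla F(g)$ is a smooth function of $(g,\nabla g)\in X^1$. ∎

**Local theory for fixed parameters.** We use two classical results. Symmetric hyperbolic systems on $\mathbb T^3$ have unique local $H^3$ solutions [13]. So do the non-isentropic Euler equations with impermeable walls, for $H^3$ data compatible to second order [19, 3]. Horizontal periodicity and the zeroth-order gravity term do not affect these proofs. The solutions continue while the $H^3$ norm stays bounded and $\varpi,\vartheta$ stay bounded away from zero.

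For (PI) the usual argument applies. Given $(u,\zeta)\in H^3$ with $w=\zeta=0$ on $\Gamma$, define $p$ by $\partial_zp|_\Gamma=0$ and

$$-\operatorname{div}_P\big(\vartheta^{-1}(\nabla p+\delta^{-1}\mathcal N\zeta e_3)\big)=\operatorname{tr}\big((\nabla u)^2\big)-(\log P)''w^2+\text{const},$$

with the constant chosen for solvability. The map $(u,\zeta)\mapsto\nabla p$ preserves bounded sets of $H^3$ and is $H^2$-Lipschitz on them. Picard iteration of the transport system (1) therefore gives a local solution with the same continuation property, and it preserves $w=\zeta=0$ on $\Gamma$. Finally, $D\operatorname{div}_Pu$ depends only on $t$. Hence $\operatorname{div}_Pu$ remains spatially constant, and it vanishes because $\int P\operatorname{div}_Pu=0$.

For fixed $\delta$, the norm $\|\cdot\|_*$ is equivalent to the $H^3$ norm. All existence claims thus follow from the bound in Theorem 1.

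## 4. Proof of Theorem 1

### The commuting operator

Consider quadruples $V=(q,v,w,\zeta)$ of two types. In the first, $v$ is $\mathbb R^2$-valued and the other entries are scalar. In the second, $v$ is scalar and the other entries are $\mathbb R^2$-valued. Let $d$ act entrywise, as $\nabla_x$ on scalars and as $\operatorname{div}_x$ on vectors. Define

$$\mathcal RV=\Big(-\eta bv,\ \ -\eta aq-\partial^*\zeta,\ \ d\zeta,\ \ n^{-1}\big(\partial_z(bv)-b\,dw\big)\Big),$$

$$\langle V,\hat V\rangle=\int P\big(aq\cdot\hat q+bv\cdot\hat v+bw\cdot\hat w+n\zeta\cdot\hat\zeta\big).$$

Both $d$ and $\mathcal R$ exchange the two types.

**Lemma 7.** We have $\mathcal Rd=d\mathcal R$. For $V\in H^1$ of either type,

$$\langle dV,\mathcal RV\rangle=-\Big[\int_{\mathbb T^2}Pb\,\zeta\cdot dv\Big]_{z=0}^{z=\ell}, \tag{5}$$

where the boundary integral is an $H^{1/2}$–$H^{-1/2}$ pairing.

*Proof.* The coefficients depend only on $z$, which gives the commutation. In (5), the terms containing $\eta$ cancel after horizontal integration by parts. The two terms $\pm Pb\,dw\cdot d\zeta$ also cancel. What remains is

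$$\int\big(-b\,dv\cdot\partial_z(P\zeta)+P\,d\zeta\cdot\partial_z(bv)\big)=-\int\partial_z(P\zeta\cdot b\,dv).$$

This proves (5) for smooth $V$, and density gives the general case. ∎

To see why $\mathcal R$ is useful, note that it acts on linear waves as $(\delta\partial_t)^{-1}d$. Internal waves have frequency comparable to $|k_x|/(\delta|k|)$, so on them $\mathcal R$ is as strong as a full gradient.

### The bootstrap

Assume $\|U\|_*\le M_*$ on $[0,t]$. Let $K$ denote constants that may also depend on $M_*$. We prove

$$\|U(t)\|_*\le C\quad\text{whenever }(t+\delta+\eta)K\le1, \tag{6}$$

with $C$ independent of $M_*$. Taking $M_*=2C$ and using continuity then proves the theorem. Each instantaneous bound by $K$ below is a bound by $C$ at time zero. For (PI), put $q=0$ and $\eta=0$ throughout this section.

**Step 1: the equations for $\mathcal R$ and $\mathcal R^2$.** Let $V_0=(q,\tilde u,\zeta)$, $V_1=\mathcal RV_0$ and $V_2=\mathcal RV_1$. Thus

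$$V_1=(-\eta\vartheta v,\ \Lambda,\ \nabla_x\zeta,\ \omega/n),\qquad \Lambda=-\eta aq-\partial^*\zeta,\qquad \omega=\partial_z(\vartheta v)-\nabla_x(\vartheta w).$$

Also let $\omega_\perp=\operatorname{curl}_x(\vartheta v)$. Since $Dz=D(\delta\zeta)=w$,

$$D(\vartheta u)+\nabla p+\delta^{-1}n\zeta e_3=(\Theta_z+\Theta_s)wu-\mathcal N_1\zeta^2e_3. \tag{7}$$

Write $\equiv$ for equality modulo smooth functions of $(z,U,\nabla U)$ with bounds uniform in the parameters. By Lemma 6, such terms have $X^1$ norm at most $K$. They include $[D,\mathcal R]V_0$ and first derivatives of $\delta^{-1}(\tilde u-u)=\theta\zeta u$. From (1), (7), and either (2) or the constraint, we get

$$
\begin{aligned}
D(-\eta\vartheta v)&\equiv\eta\nabla_xp=\delta^{-1}\nabla_xq,&\qquad D\Lambda&\equiv\delta^{-1}(\operatorname{div}_Pu-\partial^*w)\equiv\delta^{-1}\operatorname{div}_x\tilde v,\\
D\nabla_x\zeta&\equiv\delta^{-1}\nabla_x\tilde w,& D(\omega/n)&\equiv\delta^{-1}\nabla_x\zeta,
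\end{aligned}
$$

and $D\omega_\perp\equiv0$. Applying $\mathcal R$ once more gives

$$DV_1=\delta^{-1}dV_0+F_1,\qquad DV_2=\delta^{-1}dV_1+F_2, \tag{8}$$

with $F_2=\mathcal RF_1+[D,\mathcal R]V_1$. By Lemma 6,

$$\|(V_1,F_1,\omega_\perp,D\omega_\perp)\|_{X^1}+\|(V_2,F_2)\|_{X^0}\le K.$$

**Step 2: horizontal derivatives of $V_1$.** For $|\beta|\le2$, Lemma 6 gives $\|[\partial_x^\beta,D]g\|\le K\|g\|_{X^1}$. The most singular product, $\partial_x^2u\cdot\nabla g$, is of type $H^1\cdot X^0$.

Apply $\partial_x^\beta$ to the first equation in (8) and pair with $\partial_x^\beta V_1$. The singular term vanishes by (5), because $\zeta|_\Gamma=0$. The equation for $\omega_\perp$ has no singular term. The energies therefore grow at rate at most $K$, and

$$\|\partial_x^\beta(V_1,\omega_\perp)\|\le C\qquad(|\beta|\le2). \tag{9}$$

**Step 3: vorticity on the walls.** On $\Gamma$ we have $w=\zeta=0$, so $\vartheta=b$ and, by (1), $\partial_zp=0$. Also

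$$\omega=b\,\partial_zv+(\Theta_z+\delta\Theta_s\partial_z\zeta)v\quad\text{on }\Gamma.$$

Differentiate the horizontal part of (7) in $z$ and restrict to $\Gamma$:

$$(\partial_t+v\cdot\nabla_x)\omega=-b\,\partial_zv\cdot\nabla_xv-(\partial_zw)\omega+(\Theta_z+\Theta_s)(\partial_zw)v.$$

The traces of $U$ and $\nabla U$ are bounded by $K$ in the algebra $H^{3/2}(\Gamma)$. By (W), the right side has $H^{3/2}(\Gamma)$ norm at most $K(\|\omega\|_{H^{3/2}(\Gamma)}+\delta)$.

On $\mathbb T^2$ we also have
$$\|[\langle\nabla_x\rangle^{3/2},v\cdot\nabla_x]\omega\|_{L^2}\le C\|\nabla_xv\|_{H^{3/2}}\|\omega\|_{H^{3/2}}.$$
This follows from Young's inequality and the bound $|\langle k\rangle^{3/2}-\langle l\rangle^{3/2}|\,|l|\le C|k-l|(\langle l\rangle^{3/2}+\langle k-l\rangle^{3/2})$. By (D) and Grönwall's inequality, $\|\omega\|_{H^{3/2}(\Gamma)}\le C\delta$.

The fourth entry of $V_1$ is $\omega/n$. Hence (5) yields, for $|\beta|\le1$,

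$$\delta^{-1}|\langle d\partial_x^\beta V_1,\partial_x^\beta V_2\rangle|\le C\delta^{-1}\|\omega\|_{H^{3/2}(\Gamma)}\|\Lambda\|_{H^{3/2}(\Gamma)}\le K. \tag{10}$$

**Step 4: derivatives of $V_2$.** Equations (8) and (10) give $\|V_2\|\le C$. Next,

$$D(\delta\partial_zV_2)=\partial_zdV_1+\delta\partial_zF_2-\delta\,\partial_zu\cdot\nabla V_2$$

has $L^2$ norm at most $K$, so $\|\delta\partial_zV_2\|\le C$.

For $i=1,2$, the equation for $\partial_iV_2$ contains the uncontrolled term $-\partial_iw\,\partial_zV_2$. We remove it by using

$$Y_i=\partial_iV_2+\delta\,\partial_i\zeta\,\partial_zV_2.$$

Since $D\partial_i\zeta=\delta^{-1}\partial_iw-\partial_iu\cdot\nabla\zeta$, that term cancels, and $\|DY_i-\delta^{-1}d\partial_iV_1\|\le K$. By (10),

$$|\langle DY_i,Y_i\rangle|\le K+|\langle\partial_idV_1,\partial_i\zeta\,\partial_zV_2\rangle|.$$

The last pairing is a sum of integrals $\int\kappa\,\partial_if\,\partial_zg$, where $\kappa|_\Gamma=0$ and $\|\kappa\|_{H^2}+\|f\|_{H^1}+\|g\|_{X^0}\le K$. Integration by parts gives

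$$\int\kappa\,\partial_if\,\partial_zg=\int\kappa\,\partial_zf\,\partial_ig-\int g\,(\partial_z\kappa\,\partial_if-\partial_i\kappa\,\partial_zf),$$

which is bounded by $K$ by Lemma 6. Thus

$$\|V_2\|+\|\delta\partial_zV_2\|+\|Y_1\|+\|Y_2\|\le C. \tag{11}$$

**Step 5: the acoustic part.** We claim

$$\|U\|+\|q\|_{H^3}+\|\operatorname{div}_Pu\|_{H^2}\le C. \tag{12}$$

For (PI) this is the basic energy estimate, in which the pressure drops out.

For (C), let $U_k=(q_k,u_k,\zeta_k)=(\varepsilon D)^kU$ and $\mathcal M=\varepsilon A^{-1}L$. By (3),

$$DU_k+\varepsilon^{-1}\mathcal MU_k=g_k,\qquad g_0=A^{-1}f(U),\qquad g_{k+1}=\varepsilon Dg_k-[D,\mathcal M]U_k. \tag{13}$$

Equivalently, $U_{k+1}=-\mathcal MU_k+\varepsilon g_k$. Since $\|U\|_*$ controls $\nabla q$ and $\operatorname{div}u$ in $H^2$, we have $\|(U_1,g_0)\|_{H^2}\le K$. Hence $\mathbf b=(z,U,\nabla U,U_1)$ is bounded by $K$ in $L^\infty\cap H^1$.

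The coefficients of $\mathcal M$ are uniformly smooth functions of $(z,\varepsilon q,\delta\zeta)$, and $D(z,\varepsilon q,\delta\zeta)=(w,q_1,w)$. So $[D,\mathcal M]$ is a first-order operator whose coefficients are uniformly smooth functions of $\mathbf b$. Use
$$\varepsilon D\,\partial_iU_k=\partial_iU_{k+1}-\varepsilon\,\partial_iu\cdot\nabla U_k\qquad(i=1,2,3).$$
We obtain the following in turn, with all coefficients smooth in $\mathbf b$.

- $g_1$ is a function of $\mathbf b$. Hence $\|(g_1,U_2)\|_{H^1}\le K$.
- $g_2$ is affine in $\mathbf c=(\nabla U_1,U_2)$. Hence $\|(g_2,U_3)\|\le K$.
- $g_3$ is a quadratic polynomial in $\mathbf c$, plus a term linear in $(\nabla U_2,U_3)$. Since $H^1\subset L^4$, we get $\|g_3\|\le K$.

Because $D$ is tangent to $\Gamma$, each $u_k$ is tangent to $\Gamma$. Also $|DA|\le K$. The energy estimate for (13) with weight $PA$ gives $\|U_k\|\le C$ for $k\le3$.

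For $k\le2$, the first two rows of (13) give

$$\|\operatorname{div}_Pu_k+aq_{k+1}\|_{H^{2-k}}+\|\nabla q_k+bu_{k+1}\|_{H^{2-k}}\le(\delta+\eta)K\le1. \tag{14}$$

Taking the curl shows that $\|\operatorname{curl}(bu_2)\|+\|\operatorname{curl}(bu_1)\|_{H^1}\le C$. Now use (4) and (14). The case $k=2$ bounds $(q_2,u_2)$ in $H^1$ by $C$. The case $k=1$ then bounds $(q_1,u_1)$ in $H^2$ by $C$. The case $k=0$ gives (12).

**Step 6: recovering the norm.** For $k=1,2$, uniformly in $\delta$,

$$\|g\|_{X^k}\simeq\|\partial_zg\|_{X^{k-1}}+\sum_{|\beta|\le k+1}\|\partial_x^\beta g\|. \tag{15}$$

By (9) and (12), $\|\partial_x^\beta\zeta\|_{H^1}\le C$ for $|\beta|\le2$. Lemma 6 then gives $\|\nabla_x\zeta\|_{L^\infty}\le C$, so (11) yields $\|V_2\|_{X^0}\le C$.

The second and fourth entries of $V_2$ are
$$\eta^2a\vartheta v-\partial^*(\omega/n)\qquad\text{and}\qquad n^{-1}\big(\partial_z(b\Lambda)-b\Delta_x\zeta\big).$$
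They express $\partial_z(\omega,\Lambda)$ linearly in terms of $V_2$, $V_1$ and $\Delta_x\zeta$. This first gives $\|V_1\|_{H^1}\le C$, and then $\|\partial_z(\omega,\Lambda)\|_{X^0}\le C$.

By (9) and (15), $\|(\omega,\Lambda)\|_{X^1}\le C$. Applying (15) to $P\zeta$ gives $\|\zeta\|_{X^2}\le C$. Since $\partial_z\omega_\perp=\operatorname{curl}_x\omega$, we also have $\|\omega_\perp\|_{X^1}\le C$.

Thus $\operatorname{curl}(\vartheta u)$ is bounded by $C$ in $X^1$. So is $\operatorname{curl}(bu)$, because $\|(\vartheta-b)u\|_{X^2}\le\delta K$. Apply (4) to $u$ and $\nabla_xu$ with $k=2$, and to $\delta u$ with $k=3$. This gives $\|u\|_{X^2}\le C$.

Finally, $\partial_zw=\operatorname{div}u-\operatorname{div}_xv$ is bounded by $C$ in $H^2$. This proves (6). ∎

## 5. Proof of Theorem 2

From now on, $O(r)$ denotes a term bounded by $Cr$ in $L^2$ at each time. A dot denotes $\partial_\tau=\delta\partial_t$, where $\tau=t/\delta$.

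### A two-sided stability lemma

**Lemma 8.** Let $U$ solve (C) as in Theorem 1. Let $U^a$ be a field with $w^a|_\Gamma=0$ and $\|U^a\|_{W^{1,\infty}}+\|\dot U^a\|_{L^\infty}\le C$. Let $E$ be its residual in (3), and put $e=U-U^a$. Then

$$\sup_t\|e\|\le C\big(\|e(0)\|+\sup_t\|E\|\big). \tag{16}$$

Let $\Phi$ be a test field whose vertical velocity vanishes on $\Gamma$. Put $A_0=\operatorname{diag}(a,bI_3,n)$ and
$$[\Phi]=\sup_t\big(\|\Phi\|_{H^1}+\|\dot\Phi\|+\|A_0\partial_t\Phi+L\Phi\|\big).$$
Let $[\Phi]_q$ be the same expression using only first components. Then, for $t\le T$,

$$\Big|\int_0^t\!\!\int PE\cdot\Phi\Big|\le C[\Phi]\sup_t\|(e_u,e_\zeta)\|+C[\Phi]_q\sup_t\|e_q\|. \tag{17}$$

*Proof.* Subtraction gives $ADe+Le=-E+r$, where

$$r=f(U)-f(U^a)-A(e_u\cdot\nabla)U^a-\big(A(U)-A(U^a)\big)(\partial_t+u^a\cdot\nabla)U^a.$$

Since $|A(U)-A(U^a)|\le C\delta|e|$, we have $|r|\le C|e|$. Only the first component of $r$ involves $e_q$. Since $|DA|\le C$, the energy estimate gives (16).

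By skew-symmetry of $L$,

$$\frac d{dt}\int PAe\cdot\Phi=\int P(r-E)\cdot\Phi+\int Pe\cdot(AD\Phi+L\Phi)+\int\big(D(PA)+PA\operatorname{div}u\big)e\cdot\Phi.$$

The matrix $A$ is diagonal and $|A-A_0|\le C\delta$. Integration in time gives (17). ∎

### Upper bound

Put $\psi=\delta p^s$. System (PI) becomes

$$b\dot u^s+\nabla\psi+n\zeta^se_3=\delta r_1,\qquad \dot\zeta^s-w^s=\delta r_2,\qquad \operatorname{div}_Pu^s=0, \tag{18}$$

where
$$r_1=-b\theta\zeta^s\dot u^s-\vartheta^su^s\cdot\nabla u^s-\mathcal N_1(\zeta^s)^2e_3,\qquad r_2=-u^s\cdot\nabla\zeta^s.$$
We claim that

$$\|\partial_\tau^{k+1}(u^s,\zeta^s)\|_{H^{2-k}}+\|\partial_\tau^k\psi\|_{H^{3-k}}\le C\qquad(k=0,1,2). \tag{19}$$

Apply $\partial_\tau^k$ to (18), divide the first equation by $b$, and project it by $\Pi$ and by $Q$. The term $\delta\theta\zeta^s\partial_\tau^{k+1}u^s$ is absorbed because $\delta$ is small. The remaining source terms are bounded in $H^{2-k}$. For $k=0$ this uses $\delta\|(u^s,\zeta^s)\|_{H^3}\le C$, and for $k=1,2$ it uses the previous cases. Poincaré's inequality completes the proof of (19). In particular, $r_1,r_2,\dot r_1=O(1)$.

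Define

$$U^a=(\varepsilon p^s,\ u^s+u^c,\ \zeta^s),\qquad u^c=\varepsilon^2(J\partial_tp^s-ap^su^s)=\eta^2(J\dot\psi-\delta a\psi u^s).$$

By (19), $U^a$ satisfies the hypotheses of Lemma 8, and $\|u^c\|_{X^2}\le C\eta^2$. We have

$$\varepsilon^{-1}\operatorname{div}_Pu^c=-\varepsilon a\,\partial_tp^s-\varepsilon u^s\cdot\nabla(ap^s),\qquad (\gamma-1)a\operatorname{div}u^s=a'w^s.$$

The residual in (2) is therefore $\varepsilon a\big(u^c\cdot\nabla p^s+(\gamma-1)p^s\operatorname{div}u^c\big)=O(\eta^3)$. The other two residuals are

$$\vartheta^s(\partial_tu^c+u^c\cdot\nabla u^s+u^a\cdot\nabla u^c)\qquad\text{and}\qquad n(u^c\cdot\nabla\zeta^s-\delta^{-1}w^c).$$

Hence

$$E=\lambda\big(0,\ bJ\ddot\psi,\ -n(J\dot\psi)_3\big)+O(\eta^2). \tag{20}$$

Since $\eta^2=\delta\lambda$, estimate (16) proves Theorem 2(a).

### Lower bound

Let $k=2\pi$. Let $\phi$ be a first eigenfunction of

$$-(b\,\partial^*\phi)'+k^2b\phi=k^2\varsigma^{-2}n\phi,\qquad \phi(0)=\phi(\ell)=0.$$

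This is a regular Sturm–Liouville problem for $P\phi$. The Rayleigh quotient gives $c\le\varsigma\le C$, and the equation gives $\|\phi\|_{H^4}\le C\|\phi\|_{L^2}$. With $\chi=kx_1-\varsigma\tau$, set

$$u^l=\big(-k^{-1}\partial^*\phi\,\sin\chi,\ 0,\ \phi\cos\chi\big),\qquad \zeta^l=-\varsigma^{-1}\phi\sin\chi,\qquad \psi^l=-\varsigma k^{-2}b\,\partial^*\phi\,\sin\chi.$$

This solves (18) with zero right sides. Moreover $\partial_z(bv^l)=0$ on $\Gamma$. By (W), its initial value satisfies (D) if $\|\phi\|_{L^2}$ is a small fixed constant.

Let $(u^s,\zeta^s)$ be the solution of (PI) with this initial value. The energy estimate for (18) gives $(u^s-u^l,\zeta^s-\zeta^l)=O(t)$. Projecting (18) and its $\tau$-derivative as above then gives

$$\dot u^s-\dot u^l=O(t+\delta),\qquad \dot\psi-\dot\psi^l=O(t+\delta). \tag{21}$$

Take $\Phi=\partial_\tau(\eta\psi^l,\ u^l+\eta^2J\dot\psi^l,\ \zeta^l)$. The first component of $A_0\partial_t\Phi+L\Phi$ vanishes, and the others are $O(\lambda)$. So $[\Phi]\le C(1+\lambda)$ and $[\Phi]_q\le C\eta$.

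The range of $J$ is orthogonal to $\dot u^l$ and $\ddot u^l$ in $L^2(Pb\,dx\,dz)$. Also $-n\dot\zeta^le_3=b\ddot u^l+\nabla\dot\psi^l$. Therefore (20) and (21) give

$$\lambda^{-1}\int PE\cdot\Phi=\int PJ\dot\psi\cdot\nabla\dot\psi^l+O(\delta+\eta^2)=\int Pa(\dot\psi^l)^2+O(t+\delta+\eta^2).$$

The last integral is independent of time. It is at least $c$, by Poincaré's inequality for $P\phi$. Using (17) on a small fixed time interval, we obtain

$$c\lambda\le(1+\lambda)\sup_t\|(e_u,e_\zeta)\|+\eta\sup_t\|e_q\|.$$

Finally, $\|u^c\|\le C\eta^2\le C(\delta+\eta^2)\min(1,\lambda)$, so the corrector can be removed when $c_0$ is small. This proves Theorem 2(b). ∎

## 6. Proof of Theorem 3

Call $S=(y,\zeta)$ an **$r$-solution** if it is bounded in $X^2$, satisfies $y=\Pi y$, and admits $\hat S=(\hat y,\hat\zeta)$ with $\hat y=\Pi\hat y$, $\|\hat S-S\|_{H^1}\le Cr$, and

$$
\begin{aligned}
\partial_t\hat y+\Pi\big[y\cdot\nabla y+b^{-1}(\delta^{-1}n\hat\zeta+\mathcal N_1\zeta^2)e_3\big]&=O(r),\\
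\partial_t\hat\zeta+y\cdot\nabla\zeta-\delta^{-1}\hat y_3&=O(r).
\end{aligned}\tag{22}
$$

Any two $r$-solutions satisfy

$$\sup_t\|S-S'\|\le C\big(\|(S-S')(0)\|+r\big). \tag{23}$$

To see this, let $W=\hat S-\hat S'$. The transport terms differ by $y\cdot\nabla W+O(\|W\|+r)$, and the terms $\mathcal N_1\zeta^2$ differ by $O(\|W\|+r)$. The singular terms cancel in the energy with weights $(Pb,Pn)$. Grönwall's inequality gives (23).

Set $r=\eta+\lambda+\sigma$. For both (C) and (PI), we have $\|\tilde u-u\|_{X^2}\le C\sigma\delta$ and

$$D\tilde u+b^{-1}(\nabla p+\delta^{-1}\mathcal N\zeta e_3)=D(\vartheta/b)\,u. \tag{24}$$

The right side is bounded by $C\sigma$ in $H^1$. Applying $\Pi$ shows that $(\Pi\tilde u^s,\zeta^s)$ is an $r$-solution, with $\hat S=S$.

It remains to show that $S=(y,\zeta)=(\Pi\tilde u,\zeta)$ is an $r$-solution when $U$ solves (C). By (1) and (24), $\|\partial_tS\|_{H^1}\le C/\delta$. Also $u=y+Qu$, up to an $H^2$ error of size $C\sigma\delta$.

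**The acoustic variables are almost time derivatives.** Put $\xi=Jq$, which is bounded in $H^3$. Applying $Ja^{-1}$ to (2) gives

$$\|Qu-\varepsilon\partial_t\xi\|_{H^2}\le C\varepsilon. \tag{25}$$

This proves the last claim of the theorem.

Write $Q\tilde u=b^{-1}\nabla\varphi$ with $\bar\varphi=0$. Applying $\varepsilon Q$ to (24) gives $\nabla(q+\varepsilon\partial_t\varphi)=O(\eta)$. Since $J1=0$,

$$\delta^{-1}\eta\,\xi=-\eta^2\partial_tJ\varphi+O(\lambda). \tag{26}$$

**The quadratic terms.** Write $Qu=b^{-1}\nabla\varphi_0$. Since $|b'|\le\sigma$,
$$Qu\cdot\nabla Qu=b^{-1}\nabla\big(|\nabla\varphi_0|^2/(2b)\big)+O(\sigma),$$
and $\Pi$ annihilates the first term. By (25) and the bound on $\partial_tS$,

$$Qu\cdot\nabla S=\varepsilon\partial_t(\xi\cdot\nabla S)+O(\eta),\qquad y\cdot\nabla Qu=\varepsilon\partial_t(y\cdot\nabla\xi)+O(\eta).$$

Consequently,

$$
\begin{aligned}
\partial_t\big(y+\varepsilon\Pi(\xi\cdot\nabla y+y\cdot\nabla\xi)\big)+\Pi\big[y\cdot\nabla y+\delta^{-1}b^{-1}\mathcal N\zeta e_3\big]&=O(\eta+\sigma),\\
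\partial_t\big(\zeta+\varepsilon\xi\cdot\nabla\zeta-\eta\xi_3\big)+y\cdot\nabla\zeta-\delta^{-1}y_3&=O(\eta+\sigma).
\end{aligned}
$$

Define

$$\hat\zeta=\zeta+\varepsilon\xi\cdot\nabla\zeta-\eta\xi_3,\qquad \hat y=y+\Pi\big[\varepsilon(\xi\cdot\nabla y+y\cdot\nabla\xi)-\eta^2b^{-1}n(J\varphi)_3e_3\big].$$

Then $\|\hat S-S\|_{H^1}\le C\eta$ and $\delta^{-1}(\hat y-y)=O(\eta+\lambda)$. By (26),
$$\delta^{-1}\zeta=\delta^{-1}\hat\zeta-\eta^2\partial_t(J\varphi)_3+O(\eta+\lambda).$$
Substituting gives (22). Estimate (23) now proves the theorem. ∎

## 7. Proofs of the corollaries

### Corollary 4

Restrict (BKL) to $0<z<\ell=\frac12$. Let $g(z)=\exp\int_0^z\tilde G$, and set

$$\mathcal N=\mathcal B^{-1}\int_0^1\frac{g(z)}{g(z-s's)}\,ds',\qquad \Theta=\mathcal C+\varepsilon^\mu\tilde G(H_0+s\mathcal N),\qquad \bar\varpi=\varpi_0-\varepsilon\int_0^z(\mathcal CG+\varepsilon^\mu H_0).$$

Define $\zeta$ by
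$$h=\mathcal N(z,\delta\zeta)\zeta=(\mathcal B\delta)^{-1}g(z)\int_{z-\delta\zeta}^z\frac{dz'}{g(z')}.$$
Since $\partial_\zeta h=g(z)/(\mathcal Bg(z-\delta\zeta))$, this change of variables is uniformly bi-Lipschitz. It also preserves bounded sets of $H^3$.

The equation for $h$ is $D(h/g)=w/(\mathcal B\delta g)$, which is equivalent to $D(z-\delta\zeta)=0$. So (BKL) is an instance of (C). Likewise, (S) is (PI) with the same $\mathcal N$, with $\Theta\equiv\mathcal C$, and with $P\equiv1$.

Odd periodic functions vanish at $z=0$ and $z=\frac12$. Hence $\nabla\Theta(z,0)=0$ there, and $w=\zeta=\partial_zv=0$ on $\Gamma$. Thus (W) and (D) hold automatically. Moreover,

$$\eta=\varepsilon^\mu\delta,\qquad \lambda=\varepsilon^{2-3\nu},\qquad \sigma\le C\varepsilon^\mu,\qquad \|P-1\|_{C^3}\le C\varepsilon.$$

Existence and (a) follow from Theorems 1 and 2.

*Proof of (b).* For divergence-free $u$ tangent to $\Gamma$, we have $Qu=-J(a^{-1}P'w/P)$, which is of size $\varepsilon$. For gradients, $\Pi\nabla\varphi=\Pi((1-\mathcal C/b)\nabla\varphi)$. Therefore $\|\Pi-\mathbb P\|_{L^2\to L^2}\le C\varepsilon^\mu$, and Theorem 3 gives (b).

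*Proof of (c).* By (19), the solution of (S) satisfies

$$Du^S+b^{-1}(\nabla p^S+\delta^{-1}\mathcal N\zeta^Se_3)=(1-\mathcal C/b)Du^S=O(\varepsilon^\mu/\delta),$$

where $D$ uses the velocity $u^S$. Also $\|Qu^S\|_{H^2}\le C\varepsilon$. So $(\Pi u^S,\zeta^S)$ is an $r$-solution with $r=\varepsilon^\mu/\delta=\varepsilon^{1-3\nu}$, and (23) gives (c).

*Proof of (d).* Take the linear mode of Section 5 for the background of (S). Here $\phi$ is a multiple of $\sin2\pi z$, so the horizontal mean of $|\dot u^l|^2$ is a positive constant. Let $(u^S,\zeta^S,p^S)$ solve (S) with the initial value of this mode. Apply Lemma 8 with

$$U^a=(\varepsilon p^S,\ u^S/P,\ \zeta^S),\qquad \Phi=\partial_\tau(\eta\psi^l,\ u^l/P,\ \zeta^l).$$

Both velocity fields satisfy the constraint $\operatorname{div}_Pu=0$. With $r=\varepsilon^\mu/\delta$, direct substitution and (19) give

$$E=r\,(0,\ \tilde GH_0\,\dot u^S,\ 0)+O(r\delta),\qquad [\Phi]\le C(1+r),\qquad [\Phi]_q\le Cr\delta.$$

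By (21),
$$\int PE\cdot\Phi=r\Big(\int\tilde GH_0|\dot u^l|^2+O(t+\delta)\Big).$$
The integral on the right is a nonzero constant. Since $\|e_q\|\le C$, estimate (17) on a small fixed interval gives $\sup_t\|(e_u,e_\zeta)\|\ge c\min(1,r)$. As $u^S/P-u^S=O(\varepsilon)$, this proves (d). ∎

### Corollary 5

In the variables $(\varpi,u,\vartheta)$, the Euler equations are

$$D\varpi+(\gamma-1)\varpi\operatorname{div}u=0,\qquad D\vartheta=0,\qquad \vartheta Du+\varepsilon^{-1}\nabla q+\varepsilon^{j-2}(\vartheta-\bar\vartheta)e_3=0.$$

This is (C) with

$$\Theta=\bar\vartheta(z-s),\qquad \mathcal N=\int_0^1\Sigma'(z-s's)\,ds'.$$

Since $P$ is proportional to $\bar{\mathsf p}^{1/\gamma}$, the corresponding system (PI) is Durran's model. Condition (W) follows from $\varepsilon^\mu\le\delta$, which is equivalent to $\mu\ge(2-j)/3$. Also $\delta,\eta\to0$ as $\varepsilon\to0$. Theorems 1–3 therefore apply.

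It remains to check that compatible Euler data can be chosen with $\mathcal D(0)=O(\lambda)$. Given (D), the compatibility conditions on $\Gamma$ are

$$\partial_zq=0,\qquad \partial_z(\alpha^{-1}\operatorname{div}_Pu)=\varepsilon\big(\bar\varpi'\bar\varpi^{-1}q\,\partial_zw-\partial_zv\cdot\nabla_xq\big).$$

For any solution of (PI), the datum $(\varepsilon p^s,u^s,\zeta^s)(0)$ satisfies the first condition. To satisfy the second, add to $w$ a function $w^*$ with $w^*=\partial_zw^*=0$ on $\Gamma$. The second condition then prescribes $\partial_z^2w^*|_\Gamma$, with $H^{3/2}(\Gamma)$ norm at most $C\varepsilon\eta$. The trace theorem provides such a $w^*$ with $\|w^*\|_{H^3}\le C\varepsilon\eta=C\delta^2\lambda$.

Thus every solution of (PI) with data satisfying (D) stays within $C\lambda$ of an Euler solution on $[0,T]$. For $j=0$ and $\mu=2/3$ we have $\lambda=1$. In that case Theorem 2(b) gives an error of order one, although the initial error tends to zero. ∎
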